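# Exact electrical conductivity of a regular two-component medium in two dimensions at all concentrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective conductivity is found in closed form for a square lattice of smooth droplets whose shape changes continuously from small circles to touching squares. It is a ratio of two integrals of theta functions and is exact for every volume fraction and every ratio of conductivities, on both sides of the percolation threshold. The solution extends to rectangular lattices. For squares and triangles with sharp corners, a formula without adjustable parameters is proved near the threshold. Its relative error is $O(1/\ln^3(1/\delta))$, where $\delta$ is the relative gap, uniformly in the conductivities.

## 1. Introduction

Many conductors consist of droplets of one phase dispersed in another, and the fraction occupied by the droplets often changes with temperature or composition. To interpret transport in such a material one needs the effective conductivity $\sigma_{eff}$ as a function of both concentration and contrast. This function is hardest to obtain when the droplets nearly touch and the contrast is large. The general theory is reviewed in Ref. [1].

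We consider a plane of conductivity $\sigma_1=1$ containing a lattice of identical droplets with conductivity $\sigma_2=\sigma$ and volume fraction $\nu$. The droplets come into contact at $\nu=\nu_c$. We write $\kappa=(1-\sigma)/(1+\sigma)$, and $\sigma_{sat}$ denotes the limit of $\sigma_{eff}$ as $\sigma\to\infty$.

Few lattices have been solved in closed form. Keller [2] showed that $\sigma_{eff}(\sigma)\sigma_{eff}(1/\sigma)=1$ in the isotropic case, and Dykhne [3] obtained $\sigma_{eff}=\sqrt\sigma$ for interchangeable phases. The checkerboard field is known [4], and so are the solutions for aligned squares at $\nu=1/4$ [5] and for four-phase checkerboards [6]. In these structures the concentration is fixed. It can be varied for the inclusions of Vigdergauz [7], which carry a uniform field and obey the Maxwell Garnett formula. The square lattice of these inclusions has no threshold below $\nu=1$.

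For circles, Rayleigh's method leads to an infinite linear system, or to multiple series in lattice sums [8]. Nearly touching circles of high conductivity were analyzed by McPhedran, Poladian and Milton [9].

For polygons meeting at their corners, Söderberg and Grimvall, and Keller [10], showed that the corners control the conductivity at high contrast. Related geometries were treated by series expansions in Ref. [11]. Yariv [12] found the asymptotics of $\sigma_{sat}$ for nearly touching squares. At finite contrast these squares have been studied by very accurate numerical methods [13].

Kabanov, Zagar and Mihailovic [14] solved the problem numerically for circles, squares, triangles and rhombuses. They described the isotropic cases by

$$\sigma_{eff}=\frac{1-\nu_{eff}\kappa}{1+\nu_{eff}\kappa},\tag{1}$$

which is the Maxwell Garnett formula when $\nu_{eff}=\nu$, together with the heuristic choice

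$$\nu_{eff}=\nu-(1-p)\nu_c+\frac1\kappa\,\frac{1-\tilde\sigma^{\nu_c}}{1+\tilde\sigma^{\nu_c}},\qquad \tilde\sigma=\frac{1-(1-p)\kappa}{1+(1-p)\kappa}.\tag{2}$$

The function $p(\nu)$ is taken from the numerical solution for each shape.

In this paper we determine $\nu_{eff}(\kappa,\nu)$ exactly for a family of droplets joining the dilute circles to the touching squares of Ref. [14]. We know of no earlier lattice of smooth droplets that has been solved in closed form for all $\sigma$ through such a threshold. We then return to the sharp squares and triangles. Near $\nu_c$ we replace Eq. (2) by an explicit formula with a proved error estimate.

## 2. Conductivity of a regular lattice of smooth droplets

Let the droplets be centered on a square lattice of period 2, and put $z=x+iy$. The Schwarz–Christoffel integral

$$z=\frac1\varpi\int_0^w\frac{dw'}{\sqrt{w'(1-w'^2)}},\qquad \varpi=\frac{\Gamma(1/4)^2}{2\sqrt{2\pi}}\approx2.622,\tag{3}$$

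maps the upper half-plane onto the quarter cell $0<x,y<1$. The corners $z=0,1,1+i,i$ correspond to $w=0,1,\infty,-1$. Continued by reflection, $w=\wp(1)/\wp(z)$, where $\wp$ is the Weierstrass function of the lattice. We define the droplets by

$$|w(z)|<R,\qquad 0<R<1 .$$

With $w=t^2$, Eq. (3) becomes the conformal map of the disc $|t|<1$ onto the square $|x|+|y|<1$. A droplet is the image of the smaller disc $|t|<\sqrt R$, so its boundary is analytic. It is nearly circular for small $R$, and the lattice becomes a checkerboard as $R\to1$. The Taylor series of the map gives the area:

$$\nu=\frac{\pi}{\varpi^2}\sum_{n\ge0}\binom{2n}{n}^2\frac{R^{4n+1}}{16^n(4n+1)} .\tag{4}$$

Thus $\nu$ increases from 0 to $\nu_c=1/2$.

For a mean field along $x$, symmetry reduces the problem to the quarter cell. The potential is $u=0$ at $x=0$ and $u=V$ at $x=1$, and no current crosses $y=0$ or $y=1$. If $I$ is the total current, then $\sigma_{eff}=I/V$. This ratio is invariant under conformal maps.

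We introduce a coordinate $\zeta=\xi+i\eta$ by

$$\frac{w-R}{w+R}=\sqrt k\,\mathrm{sn}(v,k),\qquad \sqrt k=\frac{1-R}{1+R},\qquad \zeta=\frac{\pi}{2K'}(iv+K'-iK),\tag{5}$$

where $K,K'$ are the complete elliptic integrals of modulus $k$. Recall that $\mathrm{sn}$ maps the rectangle $|\mathrm{Re}\,v|<K$, $0<\mathrm{Im}\,v<K'$ onto the upper half-plane, and that $\mathrm{sn}(\pm K+iK'/2)=\pm k^{-1/2}$. The quarter cell therefore becomes the rectangle

$$0<\xi<\pi/2,\qquad -2h<\eta<0,\qquad h=\pi K/2K' .$$

The interface is the line $\eta=-h$, with the droplet below it. The corners $z=i,\,1+i,\,1$ go to $\zeta=0,\,\pi/4,\,\pi/2$, and $z=0$ goes to $\pi/4-2ih$. In the notation of Ref. [15], the nome $q=e^{-2h}$ is related to $R$ by

$$\frac{1-R}{1+R}=\frac{\theta_4(0,q)}{\theta_3(0,q)},\qquad\text{that is,}\qquad R=\frac{2q+2q^9+\dots}{1+2q^4+\dots}.\tag{6}$$

The center of the droplet and the far corner of the cell are mirror images in the interface. This is the property that makes the problem solvable. As in the checkerboard solutions [4,6], we reflect one phase onto the other. For $-h<\eta<0$ put

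$$W(\xi,\eta)=u(\xi,\eta)+i\sqrt\sigma\,u(\xi,-2h-\eta),\qquad \tan\alpha=\sqrt\sigma,\tag{7}$$

so that $\kappa=\cos2\alpha$. The function $W$ is harmonic. Continuity of the potential and of the normal current, together with the conditions on the sides of the cell, takes the form

$$\begin{aligned}
&\mathrm{Im}(e^{-i\alpha}W)=0,\quad \mathrm{Re}(e^{-i\alpha}\partial_\eta W)=0 &&\text{on } \eta=-h,\\
&\mathrm{Im}\,W=0,\quad \mathrm{Re}\,\partial_\eta W=0 &&\text{on } \eta=0,\ 0<\xi<\pi/4,\\
&\mathrm{Re}\,W=V,\quad \mathrm{Im}\,\partial_\eta W=0 &&\text{on } \eta=0,\ \pi/4<\xi<\pi/2,\\
&W=0 \ \text{ on } \xi=0, &&\partial_\xi W=0\ \text{ on } \xi=\pi/2 .
\end{aligned}\tag{8}$$

Let $g$ be analytic in the strip $-h<\eta<0$, and set

$$W=\int_{-\xi}^{\xi}g(s+i\eta)\,ds .\tag{9}$$

Then $W$ is harmonic, and

$$\partial_\xi W=g(\xi+i\eta)+g(-\xi+i\eta),\qquad \partial_\eta W=i\,[g(\xi+i\eta)-g(-\xi+i\eta)] .$$

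Hence all of Eq. (8) holds if $g$ has three properties:

1. $g(\zeta+\pi)=-g(\zeta)$.
2. On $\eta=0$, $g$ is real for $|\xi|<\pi/4$ and imaginary for $\pi/4<|\xi|<\pi/2$.
3. On $\eta=-h$, $e^{-i\alpha}g$ is real.

Such a function is

$$g(\zeta)=\frac{\theta_3(\zeta+\alpha,q)}{\sqrt{\theta_2(2\zeta,q^2)}} .\tag{10}$$

To verify this we use the product formula for $\theta_2$. Up to a positive factor,

$$\sqrt{\theta_2(2\zeta,q^2)}=e^{i\zeta}\prod_{n\ge1}\big(1+q^{4n-4}e^{-4i\zeta}\big)^{1/2}\big(1+q^{4n}e^{4i\zeta}\big)^{1/2},\tag{11}$$

with principal roots. This expression is analytic and nonzero for $-2h<\eta<0$. It is positive on the real interval $|\xi|<\pi/4$, and it is multiplied by $i$ when $\zeta\to\zeta+\pi/2$. Since $\theta_3$ has period $\pi$ and is real on the real axis, properties 1 and 2 follow.

On $\eta=-h$ the factors in Eq. (11) form conjugate pairs, so the root equals $e^{i\xi}$ times a positive number. On the same line the numerator is

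$$\theta_3(\xi+\alpha-ih,q)=q^{-1/4}e^{i(\xi+\alpha)}\theta_2(\xi+\alpha,q).$$

This proves property 3. The only singularities of $g$ are inverse square roots at isolated boundary points. The potential is therefore continuous and has finite energy, so it is the unique solution of the problem.

The voltage and the current now follow from Eq. (9) and property 1:

$$V=\int_{-\pi/4}^{\pi/4}g\,d\xi,\qquad I=\int_{\pi/4}^{\pi/2}\mathrm{Re}\,\partial_\eta W\,d\xi=i\int_{\pi/4}^{3\pi/4}g\,d\xi .$$

In the last integral we shift $\xi$ by $\pi/2$. This cancels the factor $i$ and replaces $\alpha$ by $\alpha+\pi/2$, that is, $\kappa$ by $-\kappa$. We obtain the main result:

$$\boxed{\ \sigma_{eff}=\frac{P(-\kappa)}{P(\kappa)},\qquad P(\cos2\alpha)=\int_{-\pi/4}^{\pi/4}\frac{\theta_3(s+\alpha,q)}{\sqrt{\theta_2(2s,q^2)}}\,ds\ }\tag{12}$$

It holds for every $0<\sigma<\infty$ and $0<\nu<1/2$, and by continuity for $\sigma=0$ and $\sigma=\infty$. Eqs. (7), (9) and (10) give the potential at every point.

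The definition $|w|<R$ also makes sense for $R>1$, where the second phase is connected. Reflection in the line $x+y=1$ sends $w$ to $1/\bar w$, so it interchanges the phases and replaces $R$ by $1/R$. Therefore

$$\nu(R)=1-\nu(1/R),\qquad \sigma_{eff}=\sigma\,\frac{P(\kappa)}{P(-\kappa)}\qquad(R>1),\tag{13}$$

with $P$ calculated for $1/R$. Eqs. (12) and (13) cover both sides of the threshold.

The method also solves a rectangular lattice with quarter cell $a_1\times a_2$. Let $w$ map this cell onto the upper half-plane, with the corners $0,\,a_1,\,a_1+ia_2,\,ia_2$ going to $0,\,w_1,\,\infty,\,-w_2$. Take the droplets $|w|<R<\min(w_1,w_2)$. In Eq. (5) we now use

$$\frac{w-R}{w+R}=\frac{w_1-R}{w_1+R}\,\mathrm{sn}(v,k),\qquad k=\frac{(w_1-R)(w_2-R)}{(w_1+R)(w_2+R)} .$$

The far corner goes to a point $\zeta=\beta$ of the upper side, and the droplet center goes to $\beta-2ih$. So $\beta$ replaces $\pi/4$ in Eq. (8). We replace the radicand in Eq. (10) by

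$$\theta_1(\beta+\zeta,q)\,\theta_1(\beta-\zeta,q)\propto e^{2i\zeta}\prod_{n\ge1}\prod_\pm\big(1-q^{2n-2}e^{-2i(\zeta\pm\beta)}\big)\big(1-q^{2n}e^{2i(\zeta\pm\beta)}\big).$$

On the real axis it is positive for $|\xi|<\beta$ and negative for $\beta<|\xi|<\pi-\beta$. Its root is again antiperiodic and has the phase $e^{i\xi}$ on $\eta=-h$. The three properties hold as before, and

$$\sigma_{eff}^{11}=\frac{a_1}{a_2}\,\frac{\int_\beta^{\pi-\beta}|g(\xi)|\,d\xi}{\int_{-\beta}^{\beta}|g(\xi)|\,d\xi}.\tag{14}$$

The other component follows from Keller's relation $\sigma^{22}_{eff}(\sigma)=1/\sigma^{11}_{eff}(1/\sigma)$.

## 3. Discussion

We return to the isotropic case. Eq. (12) satisfies the duality relation identically, since $\sigma\to1/\sigma$ changes the sign of $\kappa$. It is therefore enough to discuss $\sigma\ge1$.

### 3.1 Simple expressions for the effective conductivity

Inserting the Fourier series of $\theta_3$ in Eq. (12) gives

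$$P(\kappa)=M_0+2\sum_{n\ge1}q^{n^2}M_nT_n(\kappa),\qquad M_n=\int_{-\pi/4}^{\pi/4}\frac{\cos2ns\,ds}{\sqrt{\theta_2(2s,q^2)}},\tag{15}$$

where $T_n$ are the Chebyshev polynomials. Thus Eq. (1) is exact when $\kappa\nu_{eff}$ is the ratio of the odd part of $P$ to its even part:

$$\nu_{eff}=\frac{2qM_1+2q^9M_3(4\kappa^2-3)+\dots}{M_0+2q^4M_2(2\kappa^2-1)+\dots}.\tag{16}$$

As a check, first-order perturbation theory requires $\nu_{eff}=\nu$ at $\kappa=0$. For $q\to0$ the weight in $M_n$ is proportional to $(\cos2s)^{-1/2}$, and $M_1/M_0\to\pi/\varpi^2$. Eq. (16) then gives $2\pi q/\varpi^2$, in agreement with Eqs. (4) and (6).

The series converges very rapidly. We have $|M_n|\le M_0$ and $|T_n|\le1$. Also $P\ge M_0\theta_4(0,q)$, since $\theta_4(0,q)$ is the minimum of $\theta_3$ on the real axis. Dropping the terms with $n>n_0$ therefore changes $P$ by a relative amount of at most

$$\frac{2}{\theta_4(0,q)}\sum_{n>n_0}q^{n^2}.$$

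The range $q\le1/2$ includes all $\nu\le0.42$. In this range the terms written out in Eq. (16) give $\sigma_{eff}$ to better than $0.06\%$ for every $\sigma$.

Near the threshold the natural parameters are

$$\lambda=\frac4\pi\arctan\frac1{\sqrt\sigma},\qquad \varepsilon=e^{-\pi^2/8h}\simeq\frac{1-R}{4}\simeq\frac{\varpi^2d^2}{8},$$

where $2d$ is the gap between neighboring droplets. It is shown in Appendix A that, as $\varepsilon\to0$,

$$\sigma_{eff}=\sqrt\sigma\,\frac{1-Y}{1+Y}\,\big[1+O(\varepsilon^{2-\lambda})\big],\qquad Y=\varepsilon^\lambda\,\frac{\Gamma(\frac12+\frac\lambda4)\,\Gamma(1-\frac\lambda4)}{\Gamma(\frac12-\frac\lambda4)\,\Gamma(1+\frac\lambda4)},\tag{17}$$

uniformly for all $\sigma\ge1$.

At fixed $\sigma>1$ the Dykhne value is approached as $d^{2\lambda}$, so the exponent varies continuously with the contrast. At fixed $d$ the conductivity saturates at $\sigma_{sat}\simeq(4/\pi)\ln(4/\varpi d)$. The growth is logarithmic although the droplets are smooth, because their tips sharpen as the gap closes.

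### 3.2 Squares and triangles with sharp corners

Next we consider the polygons of Ref. [14]. Tile the plane with squares or equilateral triangles, color the tiles alternately black and white, and shrink each black tile about its center by the factor $1-\delta$. These are the droplets, and $\nu=(1-\delta)^2/2$.

We call the vertices of the tiling junctions. At each junction $N$ droplets nearly meet, with $N=2$ for squares and $N=3$ for triangles. Let $\lambda\in(0,1]$ be the smallest positive root of

$$\sin\frac{\pi\lambda}{N}=\frac{2\sqrt\sigma}{1+\sigma}\,\sin\frac\pi N .\tag{18}$$

For squares this is the same $\lambda$ as above. Then, as $\delta\to0$,

$$\boxed{\ \sigma_{eff}=\sqrt\sigma\,\tanh\Big(\lambda\ln\frac{L_N}{\delta}\Big)\Big[1+O\Big(\frac1{\ln^3(1/\delta)}\Big)\Big]\ }\tag{19}$$

where the constant in the error term does not depend on $\sigma\ge1$, and

$$L_2=\frac{2\pi}{\varpi^2}\approx0.914,\qquad L_3=\frac{9}{2^{2/3}}\Big(\frac{\Gamma(2/3)}{\Gamma(1/3)}\Big)^3\approx0.732 .\tag{20}$$

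A hyperbolic tangent is to be expected from the corner analysis of Refs. [10,11], in which current leaks between conducting wedges as in a transmission line. The content of Eq. (19) is the third-order accuracy with explicit constants, proved for all contrasts at once.

The proof rests on two relations. The first, derived in Appendix B, describes a reduction of the gap by the factor $e$. Uniformly in $\sigma$,

$$\sigma_{eff}(\delta/e)=\mathcal T\big(\sigma_{eff}(\delta)\big)\big[1+O(\sqrt\delta)\big],\qquad \mathcal T(\Sigma)=\frac{\Sigma+\sqrt\sigma\tanh\lambda}{1+\Sigma\tanh\lambda/\sqrt\sigma}.\tag{21}$$

The second is the limit of ideal conductors, derived in Appendix C. For squares this limit was treated in Ref. [12]. It reads

$$\sigma_{sat}=\frac{2N}{\pi}\sin\frac\pi N\,\ln\frac{L_N}{\delta}+o(1).\tag{22}$$

Appendix D deduces Eq. (19) from these two relations.

We can now test Eq. (2). Let $\delta\to0$ and $\sigma\to\infty$ with $s=\sigma_{sat}/\sqrt\sigma$ fixed. Eqs. (19) and (22) give

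$$\sigma_{eff}/\sqrt\sigma\to\tanh s,$$

and Eq. (17) gives the same function for the smooth droplets.

If $p$ in Eq. (2) is chosen to reproduce $\sigma_{sat}$, then $p\simeq2/\sigma_{sat}^2$ and $\sigma_{eff}\simeq(1/\sigma+p/2)^{-1/2}$. This gives $s/\sqrt{1+s^2}$ in place of $\tanh s$. At $s=1$ the two values are $0.707$ and $0.762$, and the difference persists however small the gap is.

Eq. (19) also fixes the range of the logarithmic mixing rule $\sigma_{eff}\approx\sigma^\nu$ observed in Ref. [14]. As $\delta\to0$, the ratio $\sigma_{eff}/\sqrt\sigma$ tends to 1 if and only if $\sigma/\ln^2(1/\delta)\to0$.

## 4. Conclusion

Eqs. (12)–(14) solve the conductivity problem exactly for a family of regular two-component media. On the square lattice the family runs from dilute circles through the checkerboard to the inverted structure. It gives the effective volume fraction in Eq. (1) without fitting, and its behavior near the threshold is explicit.

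For sharp squares and triangles, Eq. (19) describes the whole crossover from the Dykhne law to logarithmic saturation. This second result is asymptotic, and we have not evaluated the constant in its error term. Circles near contact and sharp rhombuses are not covered.

## 5. Appendix

Below, $C$ and the constants in $O(\cdot)$ are independent of $\sigma$ and of the gap. The beta function is denoted by $B$.

### A. Expansion near the threshold

Define

$$G(\lambda)=\int_{-\pi/4}^{\pi/4}\theta_3(s-\pi\lambda/4,q)\,\theta_2(2s,q^2)^{-1/2}ds .$$

Since $\alpha=\pi/2-\pi\lambda/4$, Eq. (12) reads $\sigma_{eff}=G(\lambda)/G(2-\lambda)$. Put $S=\pi^2/4h$ and $v=\pi s/h$, so that $\varepsilon=e^{-S/2}$ and $|v|<S$. Poisson summation and Jacobi's triple product give, up to factors depending only on $h$,

$$\theta_3(s-\pi\lambda/4,q)\propto e^{-s^2/2h}\sum_{m\in\lambda+4\mathbb Z}e^{-m^2S/8+mv/4},$$

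$$\theta_2(2s,q^2)\propto e^{-s^2/h}(1-e^{v-S})(1-e^{-v-S})\,[1+O(\varepsilon^4)] .$$

The Gaussian factors cancel in $G$. With relative error $O(\varepsilon^4)$,

$$G(\lambda)\propto\sum_{m\in\lambda+4\mathbb Z}e^{-m^2S/8}J(m),\qquad J(m)=\int_{-S}^{S}\frac{e^{mv/4}\,dv}{\sqrt{(1-e^{v-S})(1-e^{-v-S})}} .$$

Let $f(t)=(1-e^{-t})^{-1/2}-1$. The weight in $J$ equals $1+f(S-v)+f(S+v)$ with relative error $O(\varepsilon^4)$. Also

$$\int_0^\infty e^{-at}f(t)\,dt=B(a,\tfrac12)-1/a\qquad(a>-1).$$

For $0<|m|\le3$, extending the integrals of $f$ to infinity costs $O(\varepsilon^4e^{|m|S/4})$, while $J(m)\ge e^{|m|S/4}/C$. Hence

$$J(m)=\big[e^{mS/4}B(\tfrac m4,\tfrac12)+e^{-mS/4}B(-\tfrac m4,\tfrac12)\big]\,[1+O(\varepsilon^4)] .$$

For all $|m|\ge1$ we have $J(m)\le Ce^{|m|S/4}$, so the corresponding term of $G$ is at most $C\exp\{[1-(|m|-1)^2]S/8\}$.

In $G(\lambda)$ we keep $m=\lambda$. In $G(2-\lambda)$ we keep the growing exponentials of $m=2-\lambda$ and $m=-2-\lambda$. Everything else is of relative order $\varepsilon^{2-\lambda}$. This leaves

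$$\sigma_{eff}=\frac{B(\frac\lambda4,\frac12)+\varepsilon^\lambda B(-\frac\lambda4,\frac12)}{B(\frac12-\frac\lambda4,\frac12)+\varepsilon^\lambda B(\frac12+\frac\lambda4,\frac12)}\,[1+O(\varepsilon^{2-\lambda})].$$

By the reflection formula for $\Gamma$,

$$\frac{B(\pm\frac\lambda4,\frac12)}{B(\frac12\mp\frac\lambda4,\frac12)}=\pm\cot\frac{\pi\lambda}4=\pm\sqrt\sigma .$$

Eq. (17) follows.

### B. The scaling relation

We take $\sigma>1$ and use the circumradius of a tile as the unit of length. Recall that $\sigma_{eff}$ is the minimum energy per unit area among potentials for which $u-\mathbf E\cdot\mathbf r$ is periodic, with $|\mathbf E|=1$.

*Modes at a junction.* For $\delta=0$ the local conductivity within a fixed distance $r_0$ of a junction is a function $a(\theta)$ of the polar angle. It alternates between $\sigma$ and 1 in sectors of angle $\pi/N$. Expand $u=\sum u_k(r)f_k(\theta)$, where $-(af_k')'=\mu_k^2af_k$ and the $f_k$ are orthonormal with weight $a$. The energy in an annulus is

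$$\sum_k\int\big(r^2u_k'^2+\mu_k^2u_k^2\big)\,dr/r .$$

The transfer matrix across two sectors has half-trace $\cos^2(\pi\mu/N)-\frac12(\sigma+\sigma^{-1})\sin^2(\pi\mu/N)$. Periodicity requires this to equal $\cos(2\pi m/N)$ with $m$ an integer. The exponents are therefore $\mu=0$ (a constant), $\mu=\lambda$ (slow modes), and $\mu\ge N-\lambda\ge1$ (fast modes).

There are two slow modes per cell. For squares there is one at each of the two junctions, and it is odd under $\theta\to\theta+\pi$. For triangles there are two at the single junction. The symmetry rotation about a droplet center, through $\pi/2$ or $2\pi/3$, acts on the pair of slow amplitudes as a rotation through the same angle.

*An auxiliary problem.* Remove the discs $r<r_1\le r_0$ from the medium with $\delta=0$. For each disc, add to the energy

$$Z\sum_{\rm slow}u_k(r_1)^2+\sum_{\rm fast}\mu_ku_k(r_1)^2,\qquad Z>0 .\tag{23}$$

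The minimizer continues into the punctured discs. It is characterized as the solution in which the mode $\mu=0$ is constant, the fast modes vary as $r^{\mu_k}$, and the slow modes vary as

$$r^\lambda+Xr^{-\lambda},\qquad X=r_1^{2\lambda}\,\frac{\lambda-Z}{\lambda+Z}.\tag{24}$$

No net current leaves a junction, so a stream function exists, and its periods define the mean current. By Green's formula and symmetry, the mean current is $M\mathbf E$, where $M$ is the minimum energy per unit area. Hence $M$ depends on $r_1$ and $Z$ only through $X$.

Minimize first with the slow amplitudes held fixed. This leaves a quadratic form in two plane vectors, namely $\mathbf E$ and the pair of amplitudes, which is invariant under the symmetry rotation. The remaining minimization gives $M=c_0-c_1/(c_2+Z)$. Thus $M(X)$ is a linear fractional function.

We now apply the Keller–Dykhne argument [2,3]. The stream function of $r^{\pm\mu}f_k$ is $\mp r^{\pm\mu}af_k'/\mu$. So the stream function solves the auxiliary problem for the reciprocal medium, with $X$ replaced by $-X$ and with the mean field and current interchanged and rotated. The reciprocal medium is $\sigma^{-1}$ times a rotated copy of the original one. Therefore $M(X)M(-X)=\sigma$.

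A linear fractional function that is positive at $X=0$ and has this property must be of the form

$$M(X)=\sqrt\sigma\,\frac{1-bX}{1+bX},\qquad\text{and so}\qquad M(e^{-2\lambda}X)=\mathcal T(M(X)).\tag{25}$$

*Reduction to the auxiliary problem.* Choose a bounded vector field $\mathbf A$ with the symmetries of the structure and with these properties:

- It is Lipschitz away from the junctions, and depends only on $\theta$ for $r<r_0$.
- On each side of a black tile, its inward normal component equals the inradius of the tile.

Let $\chi$ be a fixed smooth function equal to 0 below $1/2$ and to 1 above 1. With $r$ the distance to the nearest junction, consider the map

$$\mathbf r\mapsto\mathbf r+\delta\,\chi(r/r_1)\,\mathbf A(\mathbf r).\tag{26}$$

Its derivative differs from the identity by $O(\delta/r_1)$. Pulling back the arrangement of the phases by this map therefore changes $\sigma_{eff}$ by a factor $1+O(\delta/r_1)$, whatever the value of $\sigma$.

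For $r>r_1$ the map carries the sides of the tiles onto the sides of the droplets, so the new medium coincides there with that for $\delta=0$. Inside the discs it depends, up to scaling, only on $\delta/r_1$.

In the annulus $r_1<r<r_0$, of logarithmic width $s=\ln(r_0/r_1)$, the least energy of a fast mode with end values $U,U'$ is

$$\mu\,\frac{(U^2+U'^2)\cosh\mu s-2UU'}{\sinh\mu s}=\mu(U^2+U'^2)\,[1+O(r_1)] .$$

With this relative error the two ends decouple. The mode $\mu=0$ costs nothing, because a constant may be added inside the disc.

Now minimize the energy in the disc plus $\sum_{\rm fast}\mu_ku_k(r_1)^2$ at fixed slow amplitudes. By symmetry the result is $Z\sum_{\rm slow}u_k(r_1)^2$, with $Z>0$ depending only on $\sigma$ and $\delta/r_1$. What remains is exactly the auxiliary problem. Hence

$$\sigma_{eff}=M(X)\,[1+O(\delta/r_1+r_1)] .$$

We apply this to $(\delta,r_1)$ and to $(\delta/e,r_1/e)$, with $r_1=\sqrt\delta$. The value of $Z$ is the same in both cases, so $X$ is multiplied by $e^{-2\lambda}$. Direct differentiation gives

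$$0\le\frac{d\ln\mathcal T}{d\ln\Sigma}\le\frac{1-\tanh\lambda}{1+\tanh\lambda}=e^{-2\lambda}\qquad(\Sigma>0).\tag{27}$$

Thus $\mathcal T$ does not amplify relative errors, and Eq. (25) gives Eq. (21).

### C. The saturated conductivity

For $\sigma=\infty$ each droplet is at the potential $\mathbf E\cdot\mathbf c$, where $\mathbf c$ is its center. For squares we take $\mathbf E$ along a lattice axis.

Consider a bounded harmonic function in the unit disc whose boundary values are piecewise constant, with jumps $J_i$ at points $t_i$ that are all at the same mutual distance $D$. Its conjugate is $\pm\pi^{-1}\sum J_i\ln|t-t_i|$, with $\sum J_i=0$. By Green's formula, its energy outside circles of small radius $\varrho$ about the $t_i$ is

$$\pi^{-1}\sum J_i^2\,\ln(D/\varrho)+o(1).\tag{28}$$

We use this with $D=2$ for squares and $D=\sqrt3$ for triangles.

A white tile with $n$ sides, where $1-2/n=1/N$, is the image of the disc under

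$$dz=\frac{n}{B(1/n,1/N)}\,(1-t^n)^{-2/n}dt .$$

Distance $\varrho$ from a prevertex corresponds to $r\simeq R_{out}(\varrho/D)^{1/N}$, where

$$R_{out}=\frac{N(nD)^{1/N}}{B(1/n,1/N)} .$$

Near a junction the matrix is the exterior of $N$ wedges with tips at distance $\delta$ from the junction. This region is the image of the disc under

$$dz=c\,(1-t^N)^{1-1/N}(1+t^N)^{-1-1/N}dt .$$

Integration from 0 to 1, with the substitution $4t^N/(1+t^N)^2$, gives $\delta=c\,4^{-1/N}N^{-1}B(\frac1N,1-\frac1{2N})$. Distance $\varrho$ from a point with $t^N=-1$ then corresponds to $r\simeq R_{in}(D/\varrho)^{1/N}$, where

$$R_{in}=\delta\,\frac{2^{1+1/N}N^{1-1/N}D^{-1/N}}{B(\frac1N,1-\frac1{2N})} .$$

We join the two solutions after applying the map (26) with $r_1=\sqrt\delta$, which changes the energy by $o(1)$. In each white sector with $r_1<r<2r_1$, both potentials tend to the same linear function of $\theta$, together with their scaled gradients.

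Interpolating the potentials there gives an admissible $\tilde u$. Interpolating the stream functions, after adjusting their constants, gives a divergence-free field $\tilde{\mathbf j}$ with $\|\tilde{\mathbf j}-\nabla\tilde u\|=o(1)$ in $L^2$. Since $\tilde{\mathbf j}-\nabla u$ is orthogonal to $\nabla\tilde u-\nabla u$, the energy of $\tilde u$ exceeds the minimum by at most $\|\tilde{\mathbf j}-\nabla\tilde u\|^2=o(1)$.

By Eq. (28), a sector with potential jump $J$ therefore contributes $(N/\pi)J^2\ln(R_{out}/R_{in})+o(1)$. The sum of $J^2$ per unit area is 2 for squares and $\sqrt3$ for triangles, that is, $2\sin(\pi/N)$. This proves Eq. (22) with $L_N=\delta R_{out}/R_{in}$. The duplication formula for $\Gamma$ reduces this ratio to Eq. (20).

### D. The uniform error estimate

Put $\gamma=1/\sigma$ and $\ell=\ln(1/\delta)$. Let $\Sigma_j$ be the conductivity for the gap $e^{-j}$. The index $j$ runs in unit steps through $\ell$, starting from a value $j_0$ in a fixed bounded interval of large numbers.

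We first show that

$$|\partial_\gamma^k\Sigma_j|\le Cj^{2k+1},\qquad k=0,1,2 .\tag{29}$$

Let $v$ be a function of zero mean on one droplet, with norm $\|v\|^2=\int|\nabla v|^2$. Extend it to the plane with $H^1$ norm at most $C\|v\|$. Multiply the extension by a compactly supported cutoff that equals 1 on this droplet, vanishes on the others, and has gradient at most $C/(r+e^{-j})$.

The two-dimensional Hardy inequality gives $\int v^2r^{-2}\ln^{-2}(C/r)\le C\|v\|_{H^1}^2$ on the support of the cutoff. Since $(r+e^{-j})^{-1}\le Cj/(r\ln(C/r))$, the product has energy at most $Cj^2\|v\|^2$. Summing its translates gives a periodic extension with the same bound.

Normalize the cell area to 1. The least energy of the matrix, given the potential $v$ on the droplet, is then $\sigma_{sat}+2(\psi,v)+(Hv,v)$, with $0\le H\le Cj^2$. By the Cauchy inequality and Eq. (22), $\|\psi\|^2\le\sigma_{sat}\|H\|\le Cj^3$. Adding $\sigma\|v\|^2$ and minimizing gives a representation of Bergman's type [16],

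$$\Sigma_j=\sigma_{sat}-\gamma\,\big(\psi,(1+\gamma H)^{-1}\psi\big),$$

from which Eq. (29) follows.

Choose $c>0$ so small that $\Sigma_j,\Sigma_{j+1}\le\sqrt\sigma/2$ whenever $\gamma\le c/j^2$. In this range define $\tau_j$ by

$$\Sigma_j=\sqrt\sigma\tanh[\lambda(j+\tau_j)] .$$

The quantity $\lambda\sqrt\sigma$ is analytic in $\gamma$ near 0, where it equals $(2N/\pi)\sin(\pi/N)$. Also $s^{-1}\mathrm{artanh}\,s$ is analytic in $s^2$. Hence $\tau_j$ and $\tau_{j+1}$ obey the bounds (29) as well.

For $\Delta_j=\tau_{j+1}-\tau_j$, Eq. (21) gives $|\Delta_j|\le Cje^{-j/2}$. Taylor's formula with step $d=cj^{-2}e^{-j/4}$ then gives

$$|\partial_\gamma\Delta_j|\le\frac2d\max|\Delta_j|+d\max|\partial_\gamma^2\Delta_j|\le Cj^3e^{-j/4} .$$

This bound is summable in $j$, so $|\tau_j(\gamma)-\tau_j(0)|\le C\gamma$. At $\gamma=0$, Eq. (22) shows that $\tau_j\to\ln L_N$. Summing the increments gives $|\tau_j(0)-\ln L_N|\le Cje^{-j/2}$.

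Put $F_j=\sqrt\sigma\tanh[\lambda(j+\ln L_N)]$ and $D_j=|\ln(\Sigma_j/F_j)|$. The derivative of $\ln\tanh\lambda t$ with respect to $t$ is at most $1/t$. We have therefore shown that

$$D_j\le C\,(\gamma/j+e^{-j/2})\qquad\text{for } j\le\sqrt{c\sigma}.\tag{30}$$

If $\ell\le\sqrt{c\sigma}$, this gives $D_\ell\le C\ell^{-3}$, as required.

Otherwise let $j_1$ be the last value of $j$ covered by Eq. (30). If there is none, $\sigma$ is bounded and we take $j_1=j_0$. Since $\lambda$ is comparable to $\sigma^{-1/2}$, in both cases

$$D_{j_1}\le C\lambda^3,\qquad \lambda j_1\le C,\qquad e^{-j_1/4}\le C\lambda^3 .$$

The sequence $F_j$ satisfies $F_{j+1}=\mathcal T(F_j)$ exactly. Eqs. (21) and (27) thus give

$$D_{j+1}\le e^{-2\lambda}D_j+Ce^{-j/2}.$$

Replacing $e^{-2\lambda}$ by the larger number $e^{-\lambda/4}$ and iterating from $j_1$, we find

$$D_\ell\le C\lambda^3e^{-\lambda\ell/4}\le C\ell^{-3}.$$

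This proves Eq. (19) for $\sigma>1$. The case $\sigma=1$ follows by continuity.
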